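\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Property (T) in random groups via unequal halves of relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ashcroft's theorems on Property~(T) in the $\Gamma(n,k,d)$ model of random groups. One argument treats every relator length, in both the Gromov density model and the $k$-angular model. It works for $d>1/4$ in the first model, recovering a recent theorem of Oppenheim, and for $d>(\lfloor k/4\rfloor+1)/k$ in the second. The idea is to cut each relator into two halves of different lengths, which move every vector of a unitary representation by the same amount. The only tools are the spectral theorem and Markov's inequality.
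\end{abstract}

\section{Introduction}

\subsection{Property (T) in the $\Gamma(n,k,d)$ model}

Let $F_n$ be the free group on $A_n=\{a_1,\dots,a_n\}$, where $n\geq2$. For $k\geq3$, write $\C(n,k)$ for its set of cyclically reduced words of length exactly $k$. Given a density $0<d<1$, we write $\Gamma\sim\Gamma(n,k,d)$ if $\Gamma=\pres{A_n}{R}$, with $R$ uniformly distributed among the subsets of $\C(n,k)$ of size $\lfloor(2n-1)^{kd}\rfloor$. The limit $k\to\infty$ is Gromov's \emph{density model} \cite{Gro93}, and the limit $n\to\infty$ is the \emph{$k$-angular model} \cite{ARD}.

When $3$ divides $k$, Property (T) holds with probability tending to $1$ for $d>1/3$ in both models, by work of \.Zuk \cite{Zuk}, Kotowski--Kotowski \cite{KK} and Montee \cite{Mon}; see also \cite{DM}. Ashcroft \cite{Ash} dealt with the other lengths. His two main theorems give Property (T) in the $k$-angular model for $k\geq8$ and $d>\lceil k/3\rceil/k$, and in the density model for $d>1/3$. We prove both in a stronger form, beginning with the $k$-angular model.

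\begin{theoremalph}\label{thm:angular}
Fix $k\geq3$ and $(\lfloor k/4\rfloor+1)/k<d<1$. The probability that $\Gamma\sim\Gamma(n,k,d)$ has Property (T) tends to $1$ as $n\to\infty$.
\end{theoremalph}

Since $\lceil k/3\rceil$ is an integer larger than $k/4$, we have $\lfloor k/4\rfloor+1\leq\lceil k/3\rceil$. So Theorem~\ref{thm:angular} contains \cite[Theorem A]{Ash}, and it lowers the bound there for $k=10,11$ and all $k\geq13$. For $k=5$ and $k=7$ it gives $d>2/5$ and $d>2/7$. Both bounds are below $1/2$, the density up to which the groups are infinite \cite{ARD}, and we have not found these cases in the literature. For $k=4$, Orlef--Odrzyg\'o\'zd\'z \cite{OO} have the better bound $d>5/12$. Property (T) fails for $d<\lfloor k/2\rfloor/(2k)$ \cite{AshQuarter}, so Theorem~\ref{thm:angular} is always within $1/k$ of optimal.

In the density model the same argument gives the following, which contains \cite[Theorem B]{Ash}.

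\begin{theoremalph}\label{thm:density}
Fix $n\geq2$ and $1/4<d<1$. The probability that $\Gamma\sim\Gamma(n,k,d)$ has Property (T) tends to $1$ as $k\to\infty$.
\end{theoremalph}

Theorem~\ref{thm:density} is due to Oppenheim \cite{Opp}; our contribution to it is the proof. The constant $1/4$ is sharp by \cite{AshQuarter}.

We briefly recall the earlier proofs. In \cite{Ash}, relators are cut into three pieces and the criterion of \.Zuk and Ballmann--\'Swi\k{a}tkowski \cite{Zuk,BS} is applied to the resulting link. This involves three congruence classes of $k$, eigenvalue bounds for several models of random graphs, regular spanning subgraphs, and control of multiple edges. A later paper \cite{AshHyp}, on quotients of hyperbolic groups, replaces that criterion by one derived from Ozawa's theorem \cite{Oza}, and again estimates the first eigenvalue of a random graph.

The closest work to ours is \cite{Opp}, which treats fixed $n$ and cuts relators into four blocks. If Property (T) fails, a theorem of Shalom \cite{Sha} supplies a harmonic cocycle. Oppenheim partitions the graphs of consecutive blocks by first letters, proves that the parts are approximately biregular expanders, and reaches a contradiction from the first-letter component of the cocycle. His method also yields fixed point theorems on Banach spaces, which we do not address.

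Four blocks occur in our proof too. However, we never show that a graph is an expander or is nearly regular, and we need no cocycles, first-letter decomposition, finite index subgroups or previously known criterion for Property (T).

\subsection{Outline of the proof and notation}

For a vector $\xi$ in a unitary representation $\pi$ of $\Gamma$, let $E_l(\xi)$ be the mean of $\|\pi(w)\xi-\xi\|^2$ over the reduced words $w$ of length $l$. Cut each relator as $r=uv$, where $u$ has length $a=\lfloor k/2\rfloor+1$ and $v$ has length $b=k-a<a$. Since $u=v^{-1}$ in $\Gamma$,
\[
\|\pi(u)\xi-\xi\|=\|\pi(v)\xi-\xi\|.
\]
Averaging over the relators suggests that $E_a(\xi)\approx E_b(\xi)$. This forces Property (T), because otherwise there are vectors for which $E_l$ grows roughly linearly in $l$ over the range $l\leq k$.

It remains to see that the relators are a good enough sample, simultaneously for all $\pi$ and $\xi$. Writing $u=x^{-1}y$ with $x,y$ of length about $k/4$, we have $\|\pi(u)\xi-\xi\|=\|\pi(x)\xi-\pi(y)\xi\|$. We are therefore sampling a quadratic form in only about $(2n-1)^{k/4}$ variables, and slightly more relators than this will do.

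Section~\ref{sec:criterion} proves the criterion, and Section~\ref{sec:sampling} the sampling estimate. Section~\ref{sec:words} deals with cyclic reduction. Section~\ref{sec:main} combines these three lemmas.

The ingredients have well-known antecedents. Deducing Property (T) from a comparison of energies of walks of different lengths is an idea of Gromov \cite{Gro03}; see Silberman \cite{Sil} and Izeki--Kondo--Nayatani \cite{IKN}. Polynomial inequalities for the Laplacian are the basis of \cite{Oza}. The polynomials $P_l$ below are classical \cite{FP}. Lemma~\ref{lem:sampling} is an elementary variant of Rudelson's sampling lemma \cite{Rud}, which was applied to graph Laplacians by Spielman--Srivastava \cite{SS}; we prove it by the trace method, as in \cite{FK}. Working first with independently chosen relators follows \cite{ALS,Ash}.

Throughout, $q=2n-1\geq3$ and $\C=\C(n,k)$. We write $\W_l$ for the set of reduced words of length $l$ in $F_n$. Thus $\W_0$ consists of the empty word, and $q^l\leq|\W_l|\leq2q^l$ for all $l\geq0$. Representations of quotients of $F_n$ are also viewed as representations of $F_n$.

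\section{A two-radius criterion for Property (T)}\label{sec:criterion}

Let $\Gamma$ be a quotient of $F_n$, and $\pi$ a unitary representation of $\Gamma$ on a Hilbert space $\Hil$.

\begin{definition}
The \emph{energy} of $\xi\in\Hil$ at radius $l\geq0$ is
\[
E_l(\xi)=\frac1{|\W_l|}\sum_{w\in\W_l}\|\pi(w)\xi-\xi\|^2 .
\]
\end{definition}

The representation $\pi$ has \emph{almost-invariant vectors} if $\inf_{\|\xi\|=1}E_1(\xi)=0$. The group $\Gamma$ has \emph{Property (T)} if every such $\pi$ has a non-zero invariant vector. It is immediate that Property (T) passes to quotients.

\begin{lemma}\label{lem:criterion}
Let $a>b$ and $l_1,\dots,l_4$ be non-negative integers, and let $\epsilon>0$ satisfy $2\epsilon(l_1+\dots+l_4)<1$. Suppose that
\begin{equation}\label{eq:criterion}
E_a(\xi)\leq E_b(\xi)+\epsilon\sum_{i=1}^4E_{l_i}(\xi)
\end{equation}
for every vector $\xi$ in every unitary representation of $\Gamma$. Then $\Gamma$ has Property (T).
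\end{lemma}

\begin{proof}
Fix $\pi$, and put $T_l=|\W_l|^{-1}\sum_{w\in\W_l}\pi(w)$ and $T=T_1$. As $\W_l$ is closed under inversion, $T_l$ is a self-adjoint contraction, and
\[
E_l(\xi)=2\langle(I-T_l)\xi,\xi\rangle .
\]
For $l\geq1$, the product of a uniformly random letter and an independent uniformly random word of $\W_l$ is uniform in $\W_{l-1}$ with probability $1/(q+1)$, and uniform in $\W_{l+1}$ otherwise. Hence $T_l=P_l(T)$, where the polynomials $P_l$ are defined by
\[
P_0(t)=1,\qquad P_1(t)=t,\qquad (q+1)\,tP_l(t)=qP_{l+1}(t)+P_{l-1}(t).
\]
By induction $P_l(1)=1$. Put $c_l=P_l'(1)-P_{l-1}'(1)$. Then $c_1=1$, and differentiating the recurrence at $t=1$ gives $c_{l+1}=1+(1+c_l)/q$. Since $q\geq3$, we get $1\leq c_l\leq2$ for all $l\geq1$. In particular $P_a'(1)-P_b'(1)\geq1$ and $P_l'(1)\leq2l$.

Now consider the polynomial
\[
Q=P_a-P_b+\epsilon\sum_{i=1}^4(1-P_{l_i}).
\]
Inequality \eqref{eq:criterion} says that $Q(T)$ is a positive operator, so $Q\geq0$ on the spectrum of $T$. On the other hand, $Q(1)=0$ and $Q'(1)\geq1-2\epsilon\sum_i l_i>0$, so $Q<0$ on some interval $(1-\delta,1)$. The spectrum of $T$ therefore misses this interval.

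Suppose that $\pi$ has almost-invariant vectors. Then $1$ lies in the spectrum of $T$. Being an isolated point of the spectrum, it is an eigenvalue. A corresponding eigenvector $\xi$ has $E_1(\xi)=0$, and so is invariant.
\end{proof}

\section{The Laplacian of a random subgraph}\label{sec:sampling}

In the next lemma, $\Omega$ may be pictured as the edge set of a weighted bipartite multigraph in which $r$ joins $x_r$ to $y_r$. The conclusion is that a random subgraph has almost the same Laplacian, after rescaling.

\begin{lemma}\label{lem:sampling}
Let $0<p\leq1$ and $N>0$, and let $\omega$ be a probability measure on a finite set $\Omega$ with $\omega(r)\leq p/N$ for all $r$. Let $X,Y$ be sets of size at most $m$, and let $r\mapsto x_r$ and $r\mapsto y_r$ be maps that push $\omega$ forward to the uniform measures on $X$ and $Y$. Form $R\subseteq\Omega$ by including each element independently with probability $p$.

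Let $0<\epsilon\leq1$ and let $h\geq1$ be an integer. Outside an event of probability at most
\[
m\left(\frac{4h^2m}{\epsilon^2N}\right)^{h},
\]
the following holds for all Hilbert spaces $\Hil$ and all maps $f:X\to\Hil$, $g:Y\to\Hil$:
\begin{multline}\label{eq:sampling}
\left|\sum_{r\in R}\frac{\omega(r)}{p}\|f(x_r)-g(y_r)\|^2-\sum_{r\in\Omega}\omega(r)\|f(x_r)-g(y_r)\|^2\right|\\
\leq\epsilon\left(\frac1{|X|}\sum_{x\in X}\|f(x)\|^2+\frac1{|Y|}\sum_{y\in Y}\|g(y)\|^2\right).
\end{multline}
\end{lemma}

\begin{proof}
We may assume that $m\leq N$, as otherwise the probability bound exceeds $1$. The random variables $\zeta_r=\omega(r)(\one_{r\in R}/p-1)$ are independent and have mean zero. They satisfy $|\zeta_r|\leq1/N$ and $\E\zeta_r^2\leq\omega(r)^2/p\leq\omega(r)/N$, so
\begin{equation}\label{eq:moments}
|\E\zeta_r^t|\leq\omega(r)N^{1-t}\qquad(t\geq2).
\end{equation}

Give $X$ and $Y$ their uniform probability measures. In $L^2(X)\oplus L^2(Y)$, consider the vectors and the self-adjoint operator
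\[
e_r=\big(|X|\one_{x_r},\,-|Y|\one_{y_r}\big),\qquad
Z=\sum_{r\in\Omega}\zeta_r\langle\,\cdot\,,e_r\rangle e_r .
\]
For a scalar-valued pair $\phi=(f,g)$ we have $\langle\phi,e_r\rangle=f(x_r)-g(y_r)$, so \eqref{eq:sampling} reads $|\langle Z\phi,\phi\rangle|\leq\epsilon\|\phi\|^2$. The general case follows from the scalar case by summing over coordinates in an orthonormal basis of $\Hil$. It is therefore enough to bound $\Prob(\|Z\|>\epsilon)$.

The inner products $G(r,s)=\langle e_r,e_s\rangle=|X|\one_{x_r=x_s}+|Y|\one_{y_r=y_s}$ satisfy
\begin{equation}\label{eq:gram}
0\leq G(r,s)\leq2m,\qquad\sum_{s\in\Omega}\omega(s)G(r,s)=2,
\end{equation}
the latter because $x_s$ and $y_s$ are uniform under $\omega$. Expanding the trace gives
\[
\E\tr Z^{2h}=\sum_{r_1,\dots,r_{2h}\in\Omega}\E[\zeta_{r_1}\cdots\zeta_{r_{2h}}]\;G(r_1,r_2)G(r_2,r_3)\cdots G(r_{2h},r_1).
\]
Group the terms by the partition of $\{1,\dots,2h\}$ that records which of the $r_i$ are equal. A partition with a singleton contributes zero. Any other partition has $j\leq h$ blocks, and there are at most $h^{2h}$ such partitions.

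Fix one, and let $s_1,\dots,s_j$ be the distinct values of the $r_i$ in order of first appearance. By \eqref{eq:moments}, the expectation is at most $N^{j-2h}\omega(s_1)\cdots\omega(s_j)$ in absolute value. For $2\leq i\leq j$, the first appearance of $s_i$ comes directly after some $s_{i'}$, where $i'<i$ is determined by the partition. Keep these $j-1$ factors $G(s_{i'},s_i)$, and bound each of the other $2h-j+1$ factors $G$ by $2m$. Now sum over $s_j,s_{j-1},\dots,s_1\in\Omega$ in that order, no longer requiring them to be distinct. By \eqref{eq:gram}, the partition contributes at most
\[
N^{j-2h}(2m)^{2h-j+1}\,2^{j-1}=4^hm\left(\frac mN\right)^{2h-j}\leq m\left(\frac{4m}N\right)^h .
\]
Thus $\E\|Z\|^{2h}\leq\E\tr Z^{2h}\leq m(4h^2m/N)^h$, and Markov's inequality completes the proof.
\end{proof}

\section{Weighting the cyclically reduced words}\label{sec:words}

The two halves of a uniformly random cyclically reduced word need not be exactly uniform. Bounded weights correct this.

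\begin{lemma}\label{lem:weights}
Let $k=a+b$ with $a,b\geq1$, and write each $r\in\C$ as $r=u_rv_r$ with $u_r\in\W_a$ and $v_r\in\W_b$. There is a probability measure $\omega$ on $\C$, with $\omega(r)\leq2q^{-k}$ for all $r$, under which $u_r$ is uniform in $\W_a$ and $v_r$ is uniform in $\W_b$.
\end{lemma}

\begin{proof}
Call $u\in\W_a$ and $v\in\W_b$ \emph{compatible} if their concatenation lies in $\C$. The group of permutations of the $2n$ letters that commute with inversion is transitive on letters, acts on each $\W_l$, and preserves compatibility. For orbits $O\subseteq\W_a$ and $O'\subseteq\W_b$, let $\theta(O,O')$ be the proportion of compatible pairs in $O\times O'$. By symmetry, each $u\in O$ is compatible with exactly this proportion of $O'$, and each $v\in O'$ with exactly this proportion of $O$.

Compatibility with $u$ forbids one value for the first letter of $v$ and one for its last letter. Each of these two letters is uniformly distributed as $v$ ranges over $O'$. Hence $\theta(O,O')\geq1-2/(2n)\geq1/2$. For compatible $u\in O$ and $v\in O'$, set
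\[
\omega(uv)=\frac1{\theta(O,O')\,|\W_a||\W_b|}\leq2q^{-k}.
\]
The words of $\C$ beginning with a given $u\in\W_a$ have total weight $\sum_{O'}|O'|/(|\W_a||\W_b|)=1/|\W_a|$. In the same way, those ending with a given $v\in\W_b$ have total weight $1/|\W_b|$.
\end{proof}

\section{Property (T) in the two models}\label{sec:main}

Both main theorems come from one estimate for independently chosen relators.

\begin{definition}
For $0<p\leq1$, we write $\Gamma\sim\Gamma_p(n,k,p)$ if $\Gamma=\pres{A_n}{R}$, where each word of $\C$ belongs to $R$ independently with probability $p$.
\end{definition}

\begin{theorem}\label{thm:binomial}
Let $n\geq2$, $k\geq3$ and $L=\lfloor k/4\rfloor+1$, and let $\Gamma\sim\Gamma_p(n,k,p)$. For every integer $h\geq1$,
\[
\Prob\big(\Gamma\text{ does not have Property (T)}\big)\leq4q^L\left(\frac{144h^2k^2q^{L}}{pq^k}\right)^h .
\]
\end{theorem}

We first deduce the main theorems.

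\begin{proof}[Proof of Theorems \ref{thm:angular} and \ref{thm:density}]
The ratio $L/k$ is a constant smaller than $d$ in Theorem~\ref{thm:angular}, and tends to $1/4<d$ in Theorem~\ref{thm:density}. In either case there are constants $d'<d$ and $\gamma>0$ such that eventually $L/k\leq d'-\gamma$. Take $p=q^{k(d'-1)}$ and fix an integer $h\geq2/\gamma$. As $L\leq k$, the bound in Theorem~\ref{thm:binomial} is eventually at most $4(12hk)^{2h}q^{-k}$, which tends to $0$ in both limits.

Label the words of $\C$ by independent uniform elements of $[0,1]$. Let $R'$ be the set of words with label at most $p$, and $R$ the set of the $\lfloor q^{kd}\rfloor$ words with the smallest labels. Then $\pres{A_n}{R'}\sim\Gamma_p(n,k,p)$ and $\pres{A_n}{R}\sim\Gamma(n,k,d)$. Since $\E|R'|\leq2q^{kd'}$, Markov's inequality gives
\[
\Prob(R'\not\subseteq R)=\Prob(|R'|>q^{kd})\leq2q^{k(d'-d)}\longrightarrow0 .
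\]
So, with probability tending to $1$, the group $\pres{A_n}{R}$ is a quotient of a group with Property (T).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binomial}]
Put $a=\lfloor k/2\rfloor+1$ and $b=k-a$, so that $a>b\geq1$. Let $\omega$ and $r=u_rv_r$ be as in Lemma~\ref{lem:weights}. The lengths
\[
l_1=\lfloor a/2\rfloor,\qquad l_2=\lceil a/2\rceil,\qquad l_3=\lfloor b/2\rfloor,\qquad l_4=\lceil b/2\rceil
\]
have sum $k$, and the largest is $l_2=L$. Write $u_r=x_r^{-1}y_r$ with $x_r\in\W_{l_1}$ and $y_r\in\W_{l_2}$. Under $\omega$ the word $u_r$ is uniform, and hence so is each of $x_r$ and $y_r$. Split $v_r$ in the same way, using $l_3$ and $l_4$.

Apply Lemma~\ref{lem:sampling} to each of these two splittings, with
\[
\Omega=\C,\qquad m=2q^L,\qquad N=pq^k/2,\qquad\epsilon=1/(3k).
\]
The two exceptional probabilities add up to the bound in the theorem. Suppose that neither exceptional event occurs.

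Let $\xi$ be a vector in a unitary representation $\pi$ of $\Gamma=\pres{A_n}{R}$. Inequality \eqref{eq:sampling} holds for all $f$ and $g$ at once, so we may take both to be $w\mapsto\pi(w)\xi-\xi$, although $\pi$ depends on $R$. Then $\|f(x_r)-g(y_r)\|=\|\pi(u_r)\xi-\xi\|$. Since $u_r$ is uniform under $\omega$, we obtain
\[
\left|\sum_{r\in R}\frac{\omega(r)}p\|\pi(u_r)\xi-\xi\|^2-E_a(\xi)\right|\leq\epsilon\big(E_{l_1}(\xi)+E_{l_2}(\xi)\big).
\]
Likewise,
\[
\left|\sum_{r\in R}\frac{\omega(r)}p\|\pi(v_r)\xi-\xi\|^2-E_b(\xi)\right|\leq\epsilon\big(E_{l_3}(\xi)+E_{l_4}(\xi)\big).
\]
For $r\in R$ we have $\pi(v_r)=\pi(u_r)^{-1}$, so the two sums over $R$ agree term by term. This proves \eqref{eq:criterion}. As $2\epsilon(l_1+\dots+l_4)=2/3<1$, Lemma~\ref{lem:criterion} shows that $\Gamma$ has Property (T).
\end{proof}

\end{document}
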